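\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RN}{\mathrm{RN}}
\newcommand{\av}{\overline{d}{}}

\title{A short proof of a Dirac type theorem for oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kelly, K\"uhn and Osthus proved that for fixed $\alpha>0$ a large oriented
graph~$G$ is Hamiltonian if
$\delta(G)+\delta^+(G)+\delta^-(G)\ge(3/2+\alpha)|G|$, and hence if all its
in- and outdegrees are at least $(3/8+\alpha)|G|$. We give a short proof
which relies only on Hall's theorem and the Cauchy--Schwarz inequality.
It shows that any $1$-factor other than a Hamilton cycle can be improved by
exchanging a bounded number of edges. The argument also yields their
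Ore-type theorem and the Hamiltonicity of dense robust outexpanders.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A digraph is an \emph{oriented graph} if no two of its vertices are joined
in both directions. Its \emph{minimum semi-degree} is
$\delta^0(G):=\min\{\delta^+(G),\delta^-(G)\}$, where $\delta^+(G)$ and
$\delta^-(G)$ are the smallest outdegree and the smallest indegree.
All paths and cycles in this paper are directed.

Ghouila-Houri~\cite{GH} extended Dirac's theorem to digraphs by showing that
$\delta^0(G)\ge |G|/2$ forces a Hamilton cycle. Thomassen~\cite{Th} asked
how far this bound can be lowered for oriented graphs.
H\"aggkvist~\cite{H} constructed examples showing that one cannot go below
roughly $3|G|/8$, and H\"aggkvist and Thomason~\cite{HT} proved that
$(5/12+o(1))|G|$ is enough. The asymptotic answer is due to Kelly, K\"uhn
and Osthus.

\begin{theorem}[\cite{KKO}]\label{thm:semi}
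Given $\alpha>0$, there is an $N$ such that all oriented graphs~$G$ on
$n\ge N$ vertices with $\delta^0(G)\ge(3/8+\alpha)n$ are Hamiltonian.
\end{theorem}

They deduced this from an approximate form of the following conjecture.
Here $\delta(G)$ is the smallest value of $d^+(x)+d^-(x)$, and
$\delta^*(G):=\delta(G)+\delta^+(G)+\delta^-(G)$.

\begin{conjecture}[H\"aggkvist~\cite{H}]
An oriented graph~$G$ on $n$ vertices is Hamiltonian if
$\delta^*(G)>(3n-3)/2$.
\end{conjecture}

\begin{theorem}[\cite{KKO}]\label{thm:main}
Given $\alpha>0$, there is an $N$ such that all oriented graphs~$G$ on
$n\ge N$ vertices with $\delta^*(G)\ge(3/2+\alpha)n$ are Hamiltonian.
\end{theorem}

Theorem~\ref{thm:main} contains Theorem~\ref{thm:semi}, because
$\delta^*(G)\ge4\delta^0(G)$. The same paper has an Ore-type result.

\begin{theorem}[\cite{KKO}]\label{thm:ore}
Given $\alpha>0$, there is an $N$ such that an oriented graph~$G$ on
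$n\ge N$ vertices is Hamiltonian if $d^+(x)+d^-(y)\ge(3/4+\alpha)n$ for all
distinct vertices $x,y$ with $xy\notin E(G)$.
\end{theorem}

Our purpose is to give short and self-contained proofs of these theorems.
The degree conditions will be used only to obtain expansion. For a
digraph~$G$ on $n$ vertices and $X\subseteq V(G)$, let $\RN_\nu(X)$ be the
set of vertices with at least $\nu n$ inneighbours in~$X$. Given
$0<\nu,\tau<1$, we call $G$ a \emph{$(\nu,\tau)$-expander} if
$\delta^+(G)\ge\tau n$ and
\[
|\RN_\nu(X)|\ge\min\{n,\,|X|+\nu n\}\qquad\text{whenever }|X|\ge\tau n .
\]

\begin{theorem}\label{thm:exp}
Given $0<\nu,\tau<1$, there is an $N=N(\nu)$ such that all
$(\nu,\tau)$-expanders on $n\ge N$ vertices are Hamiltonian.
\end{theorem}

This is a form of the theorem of K\"uhn, Osthus and Treglown~\cite{KOT} on
robust outexpanders. (If $\nu\le\tau<1/2$, then a robust
$(\nu,\tau)$-outexpander in their sense with $\delta^0(G)\ge2\tau n$ is a
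$(\nu,2\tau)$-expander.) So what is new here is the proof.

The original proof of Theorem~\ref{thm:main} applies the Regularity lemma
twice and uses Csaba's version of the Blow-up lemma. The Regularity lemma
is also the basis of the exact version of Theorem~\ref{thm:semi} by
Keevash, K\"uhn and Osthus~\cite{KeKO}, and of the proofs of
Theorem~\ref{thm:exp} in~\cite{KOT,KO,CKKO}. Lo and Patel~\cite{LP} found a
proof without it. They build an absorbing cycle out of gadgets called
ladders, cover the other vertices by few cycles, and absorb these.
Recently DeBiasio~\cite{DeB} gave a regularity-free proof of the stronger
statement that all orientations of a Hamilton cycle occur. It combines the
sorting networks of~\cite{HT} with graph containers.

The proof below is a single extremal argument about $1$-factors. It needs
no regularity, absorbing structure, sorting network or concentration
inequality. It gives $N\le\exp(O(\alpha^{-2}\log(1/\alpha)))$ in
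Theorem~\ref{thm:main} as $\alpha\to0$; the longer argument of~\cite{LP}
has the advantage of a polynomial bound.

Several of our ingredients have a history. Lemmas~\ref{lem:exp}
and~\ref{lem:ore} are robust versions of the expansion lemmas
in~\cite{KKO}, which build on~\cite{H}. Shifted walks come from~\cite{KKO},
and finding walks by iterating robust neighbourhoods is standard (see
e.g.~\cite{LP}). Copies of $K_{2,2}$ serve as switches already
in~\cite{HT}. The closest precedent for our merging step is the work of
Buci\'c, Jahn, Pokrovskiy and Sudakov~\cite{BJPS}. They start from a
Hamilton cycle in an undirected graph, and switch along ordered blow-ups of
an alternating cycle to obtain a $2$-factor with a prescribed number of
cycles. We use a directed switch of this kind to reach a Hamilton cycle,
and we analyse it by the familiar argument which splices closed trails into
an Euler tour.

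Section~\ref{sec:notation} fixes notation and outlines the argument.
Section~\ref{sec:walks} derives expansion from the degree condition and
counts shifted walks. Theorems~\ref{thm:main} and~\ref{thm:exp} are proved
in Section~\ref{sec:proof}, and Theorem~\ref{thm:ore} in
Section~\ref{sec:ore}.

\section{Notation and overview}\label{sec:notation}

\subsection{Notation}
Digraphs have no loops, and $xy$ denotes the edge from $x$ to~$y$.
Throughout, $V$ is the vertex set of~$G$ and $n=|V|$. For $X\subseteq V$,
the set of vertices with an inneighbour in~$X$ is $N^+(X)$. If $X$ is
nonempty, then $\av^+(X)$ and $\av^-(X)$ are the averages of $d^+(x)$ and
$d^-(x)$ over $x\in X$, with degrees taken in~$G$. We put
$[K]:=\{1,\dots,K\}$.

A \emph{$1$-factor} $F$ of $G$ is a spanning subdigraph in which all in-
and outdegrees equal~$1$, so it is a disjoint union of cycles. We write
$f(x)$ for the successor of~$x$ in~$F$. Thus $f$ is a permutation of~$V$.
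The \emph{distance} between two vertices always means their distance in the
undirected graph underlying~$F$. It is infinite if they lie on different
cycles. We write
\[
x\Rightarrow y\qquad\text{if}\qquad xf(y)\in E(G),
\]
and call $u_0\Rightarrow u_1\Rightarrow\dots\Rightarrow u_\ell$ a
\emph{shifted walk} of length~$\ell$ from $u_0$ to~$u_\ell$. Its vertices
need not be distinct.

\subsection{Overview of the proof of Theorem~\ref{thm:main}}
Suppose that $u_0\Rightarrow\dots\Rightarrow u_{m-1}\Rightarrow u_0$ and
that the $u_i$ are distinct. Replacing each edge $u_if(u_i)$ of~$F$ by
$u_if(u_{i+1})$ gives another $1$-factor. This may split cycles as well as
merge them, but we can control the outcome in two situations. If the $u_i$
are far apart, then a new short cycle can only arise by merging old short
cycles. If each $u_i$ can be replaced by a pair of nearby vertices, then we
can merge all the cycles involved into one.

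Expansion provides $m$ intervals of~$F$, far apart and not all on one
cycle, for which a positive proportion of the transversals are closed
shifted walks. If one of the intervals lies on a short cycle, we are in the
first situation. Otherwise the Cauchy--Schwarz inequality puts us in the
second.

\section{Expansion and shifted walks}\label{sec:walks}

\begin{lemma}\label{lem:exp}
Let $\alpha>0$ and $\nu:=\alpha^2/8$. Every oriented graph~$G$ with
$\delta^*(G)\ge(3/2+\alpha)n$ is a $(\nu,\alpha)$-expander.
\end{lemma}

\begin{proof}
We have $\delta(G)<n$ and $\delta^+(G),\delta^-(G)<n/2$. Hence $\alpha<1/2$
and $\delta^+(G)>\alpha n$. Let $|X|\ge\alpha n$ and $Y:=\RN_\nu(X)$. We
may assume that $Y\ne V$. Partition $V$ into
\[
A:=X\cap Y,\qquad B:=Y\setminus X,\qquad
C:=V\setminus(X\cup Y),\qquad D:=X\setminus Y.
\]
We bound the three terms of $\delta^*(G)$ in turn.

Choose $S$ with $A\subseteq S\subseteq X$ and
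$|S|=\max\{|A|,\lceil\alpha n\rceil\}$. Of the edges starting in~$S$, at
most $\binom{|S|}2$ end in~$S$, at most $|S||B|$ end in
$Y\setminus S\subseteq B$, and at most $\nu n^2$ end outside~$Y$. So
\begin{equation}\label{eq:out}
\delta^+(G)\le\av^+(S)\le\frac{|S|-1}2+|B|+\frac{\nu n}{\alpha}
\le\frac{|A|}2+|B|+\frac{5\alpha n}8 .
\end{equation}
Some vertex $y\notin Y$ has at most $|C|/2$ inneighbours in~$C$: if
$C\neq\emptyset$ this follows by averaging over~$C$, and otherwise any
$y\notin Y$ will do. As $y$ has fewer than $\nu n$ inneighbours in~$X$,
\begin{equation}\label{eq:in}
\delta^-(G)\le|C|/2+|B|+\nu n .
\end{equation}
Finally, $D$ spans at most $\nu n|D|$ edges. So if $D\ne\emptyset$, then
\begin{equation}\label{eq:total}
\delta(G)\le\av^+(D)+\av^-(D)\le n-|D|+2\nu n ,
\end{equation}
and the resulting bound on $\delta(G)$ is trivial if $D=\emptyset$. Since
$|B|-|D|=|Y|-|X|$, we have
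\begin{equation}\label{eq:sum}
\frac{|A|+|C|}2+2|B|+n-|D|=\frac{3n}2+\frac32\bigl(|Y|-|X|\bigr).
\end{equation}
Adding \eqref{eq:out}--\eqref{eq:total} therefore gives
$\frac32(|Y|-|X|)\ge3\alpha n/8-3\nu n$. As $\nu\le\alpha/16$, it follows
that $|Y|-|X|\ge\alpha n/8\ge\nu n$.
\end{proof}

\begin{lemma}\label{lem:walks}
Let $G$ be a $(\nu,\tau)$-expander and let $\ell:=\lceil1/\nu\rceil+1$.
Then $G$ has a $1$-factor. Moreover, for every $1$-factor of~$G$ and all
$x,y\in V$, there are at least $(\nu n)^{\ell-1}$ shifted walks of
length~$\ell$ from $x$ to~$y$.
\end{lemma}

\begin{proof}
Every $X\subseteq V$ satisfies $|N^+(X)|\ge|X|$. This follows from
$\delta^+(G)\ge\tau n$ if $|X|<\tau n$, and from
$\RN_\nu(X)\subseteq N^+(X)$ otherwise. By Hall's theorem we can choose
distinct outneighbours for all the vertices, and this gives a $1$-factor.

Now fix any $1$-factor. Put $X_1:=f^{-1}(N^+(x))$ and
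$X_{i+1}:=f^{-1}(\RN_\nu(X_i))$. By induction,
$|X_i|\ge\min\{n,\tau n+(i-1)\nu n\}$, so $X_\ell=V$. For each
$z\in X_{i+1}$ there are at least $\nu n$ vertices $w\in X_i$ with
$w\Rightarrow z$. So, again by induction, there are at least
$(\nu n)^{i-1}$ shifted walks of length~$i$ from $x$ to each vertex
of~$X_i$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:exp}}\label{sec:proof}

By Lemma~\ref{lem:exp} it is enough to prove Theorem~\ref{thm:exp}. Set
\[
\ell:=\lceil1/\nu\rceil+1,\qquad m:=2\ell,\qquad \gamma:=\nu^m/2,\qquad
K:=\lceil2m/\gamma^4\rceil,
\]
and let $G$ be a $(\nu,\tau)$-expander on $n\ge3m^2K/\gamma$ vertices. Call
a cycle \emph{short} if it has fewer than $K$ vertices, and \emph{long}
otherwise. By Lemma~\ref{lem:walks}, $G$ has a $1$-factor. Choose a
$1$-factor $F$ with as few short cycles as possible and, subject to this,
with as few cycles as possible. Suppose for a contradiction that $F$ has at
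least two cycles.

\subsection{Choosing the intervals}
Indices $i,j$ are taken modulo~$m$ from now on. Given vertices
$x_0,\dots,x_{m-1}$, call $t=(t_0,\dots,t_{m-1})\in[K]^m$ \emph{good} if
\[
f^{t_i}(x_i)\Rightarrow f^{t_{i+1}}(x_{i+1})\qquad\text{for all }i .
\]

\begin{claim}
There are vertices $x_0,\dots,x_{m-1}$, not all on one cycle of~$F$ and
with pairwise distances at least~$3K$, for which at least $\gamma K^m$
tuples are good.
\end{claim}

\begin{proof}
Fix $x_0$ and $x_\ell$ on different cycles, and choose the other $x_i$
independently and uniformly from~$V$. For fixed~$t$, the $m-2$ vertices
$f^{t_i}(x_i)$ with $i\neq0,\ell$ are also independent and uniform, since
$f$ is a permutation. Apply Lemma~\ref{lem:walks} to the shifted walks from
$f^{t_0}(x_0)$ to $f^{t_\ell}(x_\ell)$ and to those in the opposite
direction. This shows that $t$ is good with probability at least
$\nu^{m-2}\ge2\gamma$. So the expected proportion of good tuples is at
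least~$2\gamma$.

The probability that two of the $x_i$ have distance less than $3K$ is at
most $\binom m2\cdot6K/n\le\gamma$. Such outcomes contribute at
most~$\gamma$ to the expectation, so one of the other outcomes is as
required.
\end{proof}

Fix these vertices and put $I_i:=\{f(x_i),f^2(x_i),\dots,f^K(x_i)\}$. By
the triangle inequality,
\begin{equation}\label{eq:far}
\text{vertices in different sets $I_i$ have distance at least $K$.}
\end{equation}
In particular, the $I_i$ are disjoint. Call a cycle of $F$ \emph{marked} if
it contains some~$x_i$. There are at least two marked cycles. We
distinguish two cases, and in both we leave the unmarked cycles unchanged.

\subsection{Removing a short cycle}
Suppose first that exactly $s\ge1$ of the marked cycles are short. Take a
good tuple~$t$ and let $u_i:=f^{t_i}(x_i)\in I_i$. Deleting the edges
$u_if(u_i)$ cuts the marked cycles into paths, which we call \emph{pieces}.
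Adding the edges $u_if(u_{i+1})$ then produces a $1$-factor $F'$ of~$G$.

Each piece runs from some $f(u_i)$ to some~$u_j$. If $j\ne i$, it has at
least $K$ vertices by~\eqref{eq:far}. Hence a piece with fewer than $K$
vertices has $j=i$, and so it spans one of the $s$ short marked cycles.
Such a piece does not span a cycle of~$F'$, because the successor of $u_i$
in $F'$ is $f(u_{i+1})\neq f(u_i)$. Thus every short cycle of $F'$ which is
made of pieces uses up at least two short marked cycles. So the $s$ short
marked cycles have been replaced by at most $s/2$ short cycles, contrary to
the choice of~$F$.

\subsection{Merging long cycles}
Suppose now that all marked cycles are long. Then each $I_i$ consists of
$K$ distinct vertices, and we view it as a path in~$F$ from $f(x_i)$ to
$f^K(x_i)$.

Write a tuple $t$ as $(p,q)$, where $p,q\in[K]^\ell$ list its entries with
even and with odd indices respectively. Let $g(p,q)$ be $1$ if $t$ is good
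and $0$ otherwise. Choose $p,p',q,q'\in[K]^\ell$ independently and
uniformly. Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
\E\,g(p,q)g(p',q)g(p,q')g(p',q')
&=\E_{p,p'}\bigl[(\E_q\,g(p,q)g(p',q))^2\bigr]\\
&\ge\bigl(\E_q\bigl[(\E_p\,g(p,q))^2\bigr]\bigr)^2\ge\gamma^4 .
\end{align*}
The probability that $p$ and $p'$, or $q$ and $q'$, agree in some
coordinate is at most $m/K<\gamma^4$. So we can fix $p,p',q,q'$ with no
such agreement for which all of $(p,q)$, $(p',q)$, $(p,q')$, $(p',q')$ are
good.

In these four tuples $t_i$ takes exactly two values. Let $a_i,b_i$ be the
corresponding vertices $f^{t_i}(x_i)$, named so that $a_i$ precedes $b_i$
on~$I_i$. Since $m$ is even, one of $t_i,t_{i+1}$ is an entry of $p$
or~$p'$ and the other is an entry of $q$ or~$q'$. So all four combinations
of their values occur, which means that
\[
\text{$G$ contains all four edges from $\{a_i,b_i\}$ to
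$\{f(a_{i+1}),f(b_{i+1})\}$.}
\]
These edges form two perfect matchings between the two pairs. Delete from
$F$ the $2m$ edges starting at the vertices $a_i$ and~$b_i$, and for each
$i$ add one of these two matchings, $M_i$ say. Every choice of the $M_i$
gives a $1$-factor of~$G$. Let $F'$ be one with the fewest cycles among
these.

Both edges of $M_i$ lie on the same cycle $Z_i$ of~$F'$, as otherwise
replacing $M_i$ by the other matching would merge two cycles. The subpath
of $I_{i+1}$ from $f(a_{i+1})$ to $b_{i+1}$, which may be a single vertex,
has lost none of its edges. It starts on $Z_i$ and ends on $Z_{i+1}$, so
$Z_i=Z_{i+1}$. Hence a single cycle $Z$ of $F'$ contains all the $a_i$
and~$b_i$. From any vertex of a marked cycle we can reach some $a_i$ or
$b_i$ along undeleted edges, so this vertex lies on~$Z$ too.

Thus $F'$ arises from $F$ by replacing two or more long cycles by one long
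cycle. It has the same short cycles as $F$ and fewer cycles in total. This
contradicts the choice of~$F$, and completes the proof of
Theorems~\ref{thm:main} and~\ref{thm:exp}.\qed

\section{Proof of Theorem~\ref{thm:ore}}\label{sec:ore}

We may assume that $\alpha\le1/10$. Put $\nu:=\alpha^2/8$, and let $G$ be
an oriented graph on $n\ge1/\nu$ vertices which satisfies the degree
condition of Theorem~\ref{thm:ore}. We begin with an observation
from~\cite{KKO}.

\begin{fact}\label{fact:semi}
$\delta^0(G)\ge n/8$.
\end{fact}

\begin{proof}
If $d^+(x)<n/8$, then more than $7n/8-1$ vertices $y\neq x$ satisfy
$xy\notin E(G)$, and each of them has indegree more than $5n/8$. As
$n\ge800$, this gives more than $n^2/2$ edges, which is impossible.
Indegrees are handled symmetrically.
\end{proof}

Theorem~\ref{thm:ore} follows from Theorem~\ref{thm:exp} and the next
lemma.

\begin{lemma}\label{lem:ore}
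$G$ is a $(\nu,\alpha)$-expander.
\end{lemma}

\begin{proof}
Fact~\ref{fact:semi} gives $\delta^+(G)\ge\alpha n$. Suppose that
$|X|\ge\alpha n$ and that $Y:=\RN_\nu(X)$ satisfies
$|Y|<\min\{n,|X|+\nu n\}$. Define $A,B,C,D$ and $S$ as in the proof of
Lemma~\ref{lem:exp}. The bounds on average degrees in~\eqref{eq:out}
and~\eqref{eq:total} did not use the condition on $\delta^*(G)$, so they
still hold.

A vertex outside $Y$ has more than $n/8-\nu n$ inneighbours outside~$X$.
Hence $|V\setminus Y|\ge n/8-2\nu n\ge\alpha n$, and we can choose $T$ with
$C\subseteq T\subseteq V\setminus Y$ and
$|T|=\max\{|C|,\lceil\alpha n\rceil\}$. Every edge ending in $T$ starts in
$T$, $B$ or~$X$, so
\begin{equation}\label{eq:T}
\av^-(T)\le\frac{|T|-1}2+|B|+\nu n\le\frac{|C|}2+|B|+\frac{\alpha n}2+\nu n .
\end{equation}

Consider any $P\subseteq X$ with $|P|\ge\alpha n$ and any nonempty
$Q\subseteq V\setminus Y$. For each $y\in Q$, at most
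$\nu n+1\le2\nu n\le\alpha|P|/4$ vertices $x\in P$ satisfy $x=y$ or
$xy\in E(G)$. Averaging $d^+(x)+d^-(y)$ over $P\times Q$ therefore gives
\begin{equation}\label{eq:PQ}
\av^+(P)+\av^-(Q)\ge(1-\alpha/4)(3/4+\alpha)n\ge3(1+\alpha)n/4 .
\end{equation}
Taking $(P,Q)=(S,T)$ and using \eqref{eq:out} and~\eqref{eq:T}, we obtain
\[
3(1+\alpha)n/4\le(|A|+|C|)/2+2|B|+9\alpha n/8+\nu n .
\]
We also have
\[
3(1+\alpha)n/4\le n-|D|+2\nu n .
\]
Indeed, if $|D|\ge\alpha n$, this follows from \eqref{eq:total}
and~\eqref{eq:PQ} with $P=Q=D$, and otherwise it holds because
$\alpha\le1/10$. Adding the last two inequalities and using~\eqref{eq:sum},
we find that $\frac32(|Y|-|X|)\ge3\alpha n/8-3\nu n$. As in
Lemma~\ref{lem:exp}, this implies $|Y|-|X|\ge\nu n$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJPS} M.~Buci\'c, E.~Jahn, A.~Pokrovskiy and B.~Sudakov,
$2$-factors with $k$ cycles in Hamiltonian graphs,
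\emph{J. Combin. Theory Ser. B} \textbf{144} (2020), 150--166.

\bibitem{CKKO} D.~Christofides, P.~Keevash, D.~K\"uhn and D.~Osthus,
Finding Hamilton cycles in robustly expanding digraphs,
\emph{J. Graph Algorithms Appl.} \textbf{16} (2012).

\bibitem{DeB} L.~DeBiasio, Inheritance of expansion and oriented Hamilton
cycles in robust expanders: a regularity-free proof, arXiv:2610.09072
(2026).

\bibitem{GH} A.~Ghouila-Houri, Une condition suffisante d'existence d'un
circuit hamiltonien, \emph{C. R. Acad. Sci. Paris} \textbf{251} (1960),
495--497.

\bibitem{H} R.~H\"aggkvist, Hamilton cycles in oriented graphs,
\emph{Combin. Probab. Comput.} \textbf{2} (1993), 25--32.

\bibitem{HT} R.~H\"aggkvist and A.~Thomason, Oriented Hamilton cycles in
oriented graphs, in \emph{Combinatorics, Geometry and Probability},
Cambridge University Press, 1997, 339--353.

\bibitem{KeKO} P.~Keevash, D.~K\"uhn and D.~Osthus, An exact minimum degree
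condition for Hamilton cycles in oriented graphs,
\emph{J. London Math. Soc.} \textbf{79} (2009), 144--166.

\bibitem{KKO} L.~Kelly, D.~K\"uhn and D.~Osthus, A Dirac-type result on
Hamilton cycles in oriented graphs, \emph{Combin. Probab. Comput.}
\textbf{17} (2008), 689--709.

\bibitem{KO} D.~K\"uhn and D.~Osthus, A survey on Hamilton cycles in
directed graphs, \emph{European J. Combin.} \textbf{33} (2012), 750--766.

\bibitem{KOT} D.~K\"uhn, D.~Osthus and A.~Treglown, Hamiltonian degree
sequences in digraphs, \emph{J. Combin. Theory Ser. B} \textbf{100} (2010),
367--380.

\bibitem{LP} A.~Lo and V.~Patel, Hamilton cycles in sparse robustly
expanding digraphs, \emph{Electron. J. Combin.} \textbf{25}(3) (2018),
\#P3.44.

\bibitem{Th} C.~Thomassen, Long cycles in digraphs with constraints on the
degrees, in \emph{Surveys in Combinatorics}, London Math. Soc. Lecture Note
Ser. \textbf{38}, Cambridge University Press, 1979, 211--228.

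\end{thebibliography}
\end{document}
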